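\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An infinite dimensional doubling set]{A short proof that $L_p$,
$p>2$, has an inherently infinite dimensional doubling subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof, based on an explicit formula, that for $p>2$ some
doubling subset of $L_p$ embeds bi-Lipschitzly into no $\R^k$. An elementary
argument shows that a variant of this set embeds into no $L_q$ with
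$1\le q<p$.
\end{abstract}

\maketitle

\section{Introduction}

Call a metric space $K$-doubling if, for all $r>0$, each of its closed balls of
radius $r$ lies in a union of $K$ closed balls of radius $r/2$, and call it
doubling if this holds for some $K\in\N$.

A space that embeds bi-Lipschitzly into some $\R^k$ is doubling. The problem of
Lang and Plaut~\cite{LP01} concerns the converse for subsets of Hilbert space.
Its counterpart for $L_p$ with $p>2$ was settled by Lafforgue and
Naor~\cite{LN14} and, independently, by Bartal, Gottlieb and
Neiman~\cite{BGN15}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:1}
Let $2<p<\infty$. Then $\ell_p$, and hence $L_p$, contains a doubling set that
is not bi-Lipschitz equivalent to a subset of any $\R^k$.
\end{theorem}

Here is the set. For $j\in\N$ let $Z_j$ consist of the odd multiples of
$4^{-j}$, and let $\phi_j(t)\eqdef\operatorname{dist}(t,Z_j)$. Given
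$p\in[2,\infty]$ and a sequence $a$ with
\begin{equation}\label{eq:a}
a_1\ge a_2\ge\cdots\ge0\qquad\text{and}\qquad\|a\|_p\le1,
\end{equation}
put
\begin{equation}\label{eq:D}
D(a)\eqdef\big\{(t,y_1,y_2,\ldots):\ t\in[0,1],\
|y_j|=a_j\phi_j(t)\text{ for all }j\big\}\subset\ell_p.
\end{equation}
In Section~\ref{sec:line} we show that $D(a)$ is always doubling, and that it
can embed into Hilbert space only if $a\in\ell_2$. The only tool is the
parallelogram identity. That section can be read now, without the rest of the
introduction.

We know of three earlier routes to Theorem~\ref{thm:1}. The proof
in~\cite{LN14} maps snowflakes of the Heisenberg group into $L_p$ and invokes
quantitative non-embeddability theorems for that group. The proof
in~\cite{BGN15} recursively builds thin Laakso graphs in $\ell_p$, whose
thinness is tuned to the distortion that is to be excluded. It weighs a gain
in stretch against a loss in length at each level, and it obtains the doubling
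property from an inductive case analysis of neighboring segments. Baudier,
\'Swi\c{e}cicki and Swift~\cite{BSS21} extended the distortion bound to
uniformly convex targets, quoting the doubling property from~\cite{BGN15}, and
glued the finite examples into one set. Finally, a recent preprint of
OpenAI~\cite{Ope26} solves the Lang--Plaut problem itself, by differentiating
the embedding along planar sheets and studying a lexicographic extremum of the
derivatives. It therefore covers $p\le2$ as well, which our argument does not.

The set~\eqref{eq:D} is a relative of the graphs of~\cite{BGN15}; see
Remark~\ref{rem:credit} for its antecedents. The simplification comes from
working throughout with the parameter $t$ rather than with lengths in $\ell_p$.
There is then no loss to control, nothing to tune and nothing to glue, and the
doubling property reduces to the inequality $\phi_i+\phi_j\ge4^{-j}$ for $i<j$.

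We also recover the two stronger forms of Theorem~\ref{thm:1} that appear
in~\cite{LN14}.

\begin{theorem}\label{thm:2}
Let $2<p<\infty$. Then $\ell_p$ contains a doubling set that embeds
bi-Lipschitzly into none of the spaces $L_q$, $1\le q<p$.
\end{theorem}

\begin{theorem}\label{thm:3}
For each $n\ge2$ there is a metric space $(X_n,d)$ with $n$ points such that
the following two statements hold. For $1\le q<\infty$, every embedding of
$X_n$ into $L_q$ has distortion $\gtrsim(\log n)^{\min\{1/2,1/q\}}$. For
$2\le p<\infty$, some map $f_{n,p}:X_n\to\ell_p$ with $2^{18}$-doubling image
satisfies
$$
\forall\,x,y\in X_n,\qquad
d(x,y)\le\|f_{n,p}(x)-f_{n,p}(y)\|_p\lesssim(\log n)^{1/p}d(x,y).
$$
\end{theorem}

The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a universal
factor. An embedding $f$ of distortion $M$ into a normed space is always scaled
so that $d(x,y)\le\|f(x)-f(y)\|\le Md(x,y)$.

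For $q=1$, the versions of these theorems in~\cite{LN14} require $p$ to be large
and have an unspecified exponent in place of $1/2$. They rest on the work of
Cheeger, Kleiner and Naor~\cite{CKN11}. The sharp versions stated here were
known through the work of Naor and Young~\cite{NY18}, and the arguments
of~\cite{BGN15,BSS21} do not reach them. Our proofs use none of these results.
They rely on two classical facts: $L_q$ is isometric to a subspace of $L_1$ when
$1\le q\le2$ (see~\cite[Sec.~III.A]{Woj91}), and Clarkson's
inequality~\cite{Cla36}, which says that for $2\le q<\infty$,
\begin{equation}\label{eq:clarkson}
\forall\,\xi,\zeta\in L_q,\qquad
\Big\|\frac{\xi+\zeta}{2}\Big\|_q^q+\Big\|\frac{\xi-\zeta}{2}\Big\|_q^q
\le\frac{\|\xi\|_q^q+\|\zeta\|_q^q}{2}.
\end{equation}
Theorem~\ref{thm:1} needs only the case $q=2$ of~\eqref{eq:clarkson}, which is
the parallelogram identity.

\subsection{A planar variant}
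To treat $L_1$ we replace the interval in~\eqref{eq:D} by a plane. For
$x\in\R^2$ write $\Phi_j(x)\eqdef\min\{\phi_j(x_1),\phi_j(x_2)\}$, and let
$$
P(a)\eqdef\big\{(x,y_1,y_2,\ldots):\ x\in\R^2,\
|y_j|=a_j\Phi_j(x)\text{ for all }j\big\}\subset\ell_p.
$$
For $m\in\N$ let $P_m(a)$ consist of the points of $P(a)$ for which $x$ belongs
to $G_m\eqdef4^{-m}\Z^2\cap[-7,7]^2$ and $y_j\ge0$ for all $j>m$. It has at most
$(14\cdot4^m+1)^22^m\le32^{m+2}$ points.

\begin{theorem}\label{thm:4}
Suppose that $p\in[2,\infty]$ and $a$ satisfy~\eqref{eq:a}. Then all subsets of
$P(a)$ are $2^{18}$-doubling. For $m\in\N$ and $1\le q<\infty$, every embedding
of $P_m(a)$ into $L_q$ has distortion
$\gtrsim\|(a_1,\ldots,a_m)\|_{\max\{q,2\}}$.
\end{theorem}

To deduce Theorem~\ref{thm:2}, take $a_j$ proportional to
$(j\log^2(j+1))^{-1/p}$. This sequence lies in $\ell_p$ but in no $\ell_s$ with
$s<p$, so letting $m\to\infty$ shows that $P(a)$ is as required.

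To deduce Theorem~\ref{thm:3} we may assume that $n\ge32^3$, since collinear
points serve for bounded $n$. Let $m$ be the largest integer with
$32^{m+2}\le n$, and let $a$ consist of $m$ ones followed by zeros. Choose an
$n$-point set $X_n$ with $P_m(a)\subset X_n\subset P(a)$, and give it the
$\ell_\infty$ metric. The lower bounds follow from the case $p=\infty$ of
Theorem~\ref{thm:4}. The map $f_{n,p}(x,y)\eqdef(m^{1/p}x,y)\in\ell_p$ multiplies
each distance by a factor between $1$ and $(3m)^{1/p}$. Its image is a dilate of
a subset of $P(m^{-1/p}a)$, so it is $2^{18}$-doubling.

\begin{remark}\label{rem:credit}
The idea of opening thin diamonds in a new coordinate of $\ell_p$ at each level
is due to~\cite{BGN15}. Tent functions of slope $1/j$ serve as the coordinates
of a Laakso-type subset of $\ell_2$ in Schioppa's withdrawn
preprint~\cite{Sch17}, which also uses the separation between branch points of
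different levels; we use no result from it. The division of coordinates into
coarse, intermediate and fine ones in Lemma~\ref{lem:doubling} occurs also
in~\cite{Ope26}. Lemma~\ref{lem:stretch} is a form of the stretch argument
of~\cite{Laa02,LP01,NR03}, which underlies~\cite{BGN15,BSS21} too.

Passing from a line to a plane in order to obstruct embeddings into $L_1$ is an
idea of Lee and Sidiropoulos~\cite{LS11}, who obtained doubling spaces of $L_1$
distortion $\gtrsim\sqrt{\log n/\log\log n}$. Summing the defect in the triangle
inequality over scales, and examining it one cut at a time, follows
\cite{LR10,CK10,CKN11,LS11}. In~\cite{CKN11,LS11} one then has to show that a
cut of small defect is close to a half-space. We replace that step by a packing
argument, Lemma~\ref{lem:centers}, which we have not seen elsewhere.
\end{remark}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:line}

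Fix $p$ and $a$ as in~\eqref{eq:a}. The function $\phi_j$ is $1$-Lipschitz with
values in $[0,4^{-j}]$. If $i<j$ then $Z_i$ consists of even multiples of
$4^{-j}$, so it is at distance $4^{-j}$ from $Z_j$. Hence
\begin{equation}\label{eq:sep}
\forall\,i<j,\ \forall\,t\in\R,\qquad a_i\phi_i(t)+a_j\phi_j(t)\ge a_j4^{-j}.
\end{equation}

\begin{lemma}\label{lem:doubling}
Every ball of radius $r$ in $D(a)$ is a union of at most $192$ sets of diameter
at most $r/2$.
\end{lemma}

\begin{proof}
Let $(t,y)$ be the center of the ball. Write $b_j=a_j4^{-j}$, so that
$b_{j+1}\le b_j/4$, and consider
$$
J(t)\eqdef\{j\in\N:\ b_j>r/8\ \text{ and }\ a_j\phi_j(t)\le r\}.
$$
By~\eqref{eq:sep}, each $j\in J(t)$ other than the smallest satisfies
$r/8<b_j\le2r$. At most two indices do so, whence $|J(t)|\le3$. If $b_j>r/8$ and
$j\notin J(t)$, then $|y_j|>r$, so $z_j$ has the sign of $y_j$ for every point
$(s,z)$ of the ball.

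Cut $[t-r,t+r]$ into $24$ intervals of length $r/12$. Sort the points $(s,z)$ of
the ball by the interval containing $s$ and by the signs of $(z_j)_{j\in J(t)}$,
counting $0$ as positive. This gives at most $24\cdot2^3=192$ classes. If $(s,z)$
and $(s',z')$ are in one class and $b_j>r/8$, then $z_j$ and $z_j'$ have the same
sign, so $|z_j-z'_j|\le a_j|s-s'|$. Therefore
\[
\|(s,z)-(s',z')\|_p\le(1+\|a\|_p)|s-s'|+\sum_{j:\ b_j\le r/8}2b_j
\le\frac r6+\frac r3=\frac r2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stretch}
If $2\le q<\infty$ and $f:D(a)\to L_q$ has distortion $M$, then $\|a\|_q\le3M$.
\end{lemma}

\begin{proof}
A \emph{section} is a map $\gamma(t)=(t,\gamma_1(t),\gamma_2(t),\ldots)$ from
$[0,1]$ to $D(a)$ in which $\gamma_j=\pm a_j\phi_j$ changes sign only at points
of $Z_j$. Each $\gamma_j$ is then $a_j$-Lipschitz, so $\gamma$ is $2$-Lipschitz.
Thus, for $j\ge0$,
$$
\Lambda_j\eqdef\sup_{\text{sections }\gamma}\ \max_{t\in4^{-j}\Z\cap[0,1)}
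\frac{\|f(\gamma(t+4^{-j}))-f(\gamma(t))\|_q}{4^{-j}}\le2M.
$$

Fix $j\ge1$ and write $h=4^{-j}$. Take a section $\gamma$ and
$t\in4h\Z\cap[0,1)$, and set $z_i=f(\gamma(t+ih))$ for $0\le i\le4$. The points
$t+h$ and $t+3h$ lie in $Z_j$, so reversing the sign of $\gamma_j$ between them
yields another section. This leaves $z_1,z_3$ in place and moves $z_2$ to a point
$z_2'$ with $\|z_2-z_2'\|_q\ge2a_jh$. Let $w=(z_2+z_2')/2$.
Applying~\eqref{eq:clarkson} to $z_2-z_i$ and $z_2'-z_i$ gives
$$
\forall\,i\in\{1,3\},\qquad\|w-z_i\|_q^q\le(\Lambda_jh)^q-(a_jh)^q.
$$
The other two steps of the path $z_0,z_1,w,z_3,z_4$ have length at most
$\Lambda_jh$. So, by the convexity of $\|\cdot\|_q^q$,
$$
\Big\|\frac{z_4-z_0}{4h}\Big\|_q^q\le
\frac{2\Lambda_j^q+2(\Lambda_j^q-a_j^q)}{4}=\Lambda_j^q-\frac{a_j^q}{2}.
$$
Taking the supremum over $\gamma$ and $t$, we get
\begin{equation}\label{eq:step}
a_j^q\le2\big(\Lambda_j^q-\Lambda_{j-1}^q\big).
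\end{equation}
Summation over $j$ gives $\|a\|_q^q\le2(2M)^q\le(3M)^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Since $p>2$, the sequence $a_j=c/\sqrt j$ satisfies~\eqref{eq:a} for some $c>0$.
The set $D(a)$ is $192$-doubling by Lemma~\ref{lem:doubling}. As
$\|a\|_2=\infty$, Lemma~\ref{lem:stretch} shows that it has no bi-Lipschitz
embedding into $L_2$, and hence none into any $\R^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:4}}\label{sec:plane}

Only the target $L_1$ calls for a new argument. Below, $|W|$ is the area of
$W\subset\R^2$. Put
$$
Q\eqdef\big(-\tfrac12,\tfrac12\big)^2\qquad\text{and}\qquad
A_k\eqdef\{v\in\R^2:\ 7-k\le\|v\|_2\le7+k\}\quad(1\le k\le6).
$$
These sets are symmetric about the origin. Moreover $|A_k|=28\pi k$,
$A_k+Q\subset A_{k+1}$ for $k\le5$, and $A_6\cap Q=\emptyset$.

The first lemma says that a two-coloring of the plane has few centers about
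which it is nearly antisymmetric on an annulus.

\begin{lemma}\label{lem:centers}
Let $u:\R^2\to\{0,1\}$ be measurable and let $0<\eta\le1$. Denote by $W$ the set
of $x\in Q$ for which $|\{v\in A_5:\ u(x+v)=u(x-v)\}|\le\eta$. Then
$$
|W|\lesssim\eta\int_{A_5}\int_{A_5}|u(y)-u(z)|\,dy\,dz.
$$
\end{lemma}

\begin{proof}
We may assume that $W$ contains a point $x_0$. Then $u$ takes each of its two
values on a subset of $x_0+A_1$ of area at least $(|A_1|-1)/2\ge40$. In
particular the double integral is at least $1$, and it suffices to prove that
$|W|\lesssim\eta$.

Consider the pseudometric
$$
\rho(y,z)\eqdef\int_Q|u(y+w)-u(z+w)|\,dw,
$$
which is continuous because translation is continuous in $L_1$. Fix
$y_0\in A_3$. For each $w\in Q$ the annulus $A_3+w$ contains $x_0+A_1$, so
$\int_{A_3}\rho(y_0,z)\,dz\ge40>|A_3|/7$. Thus $\rho(y_0,z)>1/7$ for some
$z\in A_3$. Since $A_3$ is connected, it contains points $y_0,\ldots,y_N$ with
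$\rho(y_0,y_k)=3k\eta$, where $N=\lfloor1/(21\eta)\rfloor$.

We claim that the sets $\{2x-y_k:\ x\in W\}$, $0\le k\le N$, are disjoint.
Suppose that $z=2x-y_k=2x'-y_l$ with $x,x'\in W$. For $w\in Q$, the vector
$v=y_k+w-x$ lies in $A_5$, and $x+v=y_k+w$, $x-v=z-w$. Since $x\in W$, it follows
that $u(y_k+w)=1-u(z-w)$ for all $w\in Q$ outside a set of area at most $\eta$.
The same is true of $y_l$. Hence $3|k-l|\eta\le\rho(y_k,y_l)\le2\eta$, so $k=l$.

These $N+1$ disjoint sets have area $4|W|$ each and lie in $A_5$. Consequently
$4|W|\le|A_5|/(N+1)\le21|A_5|\eta$.
\end{proof}

For a map $g$ from $\R^2$ to a normed space, and $x,v\in\R^2$, define
$$
\Delta_g(x,v)\eqdef\|g(x+v)-g(x)\|+\|g(x)-g(x-v)\|-\|g(x+v)-g(x-v)\|\ge0.
$$

\begin{lemma}\label{lem:local}
Let $g,g':\R^2\to L_1$ be measurable maps with finitely many values that agree
outside $Q$. Suppose that $g(Q\cup A_5)\cup g'(Q)$ has diameter at most $R$. Then
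$$
\Big(\int_Q\|g(x)-g'(x)\|_1\,dx\Big)^2\lesssim
R\int_Q\int_{A_5}(\Delta_g+\Delta_{g'})(x,v)\,dv\,dx.
$$
\end{lemma}

\begin{proof}
First let $u,u':\R^2\to\{0,1\}$ be measurable and agree outside $Q$. If $x\in Q$
and $v\in A_5$, then $x\pm v\notin Q$. If in addition $u(x)\ne u'(x)$ and
$u(x+v)=u(x-v)$, then one of $\Delta_u(x,v)$, $\Delta_{u'}(x,v)$ equals $2$. So,
with $\eta$ and $W$ as in Lemma~\ref{lem:centers}, each $x$ with $u(x)\ne u'(x)$
lies in $W$ or satisfies $\int_{A_5}(\Delta_u+\Delta_{u'})(x,v)\,dv\ge\eta$.
Hence
\begin{equation}\label{eq:cut}
\int_Q|u-u'|\lesssim\frac1\eta\int_Q\int_{A_5}(\Delta_u+\Delta_{u'})
+\eta\int_{A_5}\int_{A_5}|u(y)-u(z)|\,dy\,dz.
\end{equation}

Now apply~\eqref{eq:cut} to $u(x)=\mathbf 1_{\{g(x)(\omega)>\tau\}}$ and
$u'(x)=\mathbf 1_{\{g'(x)(\omega)>\tau\}}$, and integrate over $\omega$ and
$\tau\in\R$, using the identity
$$
\forall\,\xi,\zeta\in L_1,\qquad\|\xi-\zeta\|_1=\iint
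\big|\mathbf 1_{\{\xi(\omega)>\tau\}}-\mathbf 1_{\{\zeta(\omega)>\tau\}}\big|
\,d\tau\,d\omega.
$$
Writing $I=\int_Q\|g-g'\|_1$ and
$\delta=\int_Q\int_{A_5}(\Delta_g+\Delta_{g'})$, we obtain
$I\le C(\delta/\eta+\eta R)$ for all $\eta\in(0,1]$, with $C\ge1$ universal. We
may assume that $I>0$. As $I\le R$, we can take $\eta=I/(2CR)$, which gives
$I^2\le4C^2R\delta$.
\end{proof}

\begin{lemma}\label{lem:L1}
If $f:P_m(a)\to L_1$ has distortion $M$, then $\sum_{j=1}^ma_j^2\lesssim M^2$.
\end{lemma}

\begin{proof}
The components of $\{\Phi_j>0\}$ are the squares $c+hQ$, where $h=2\cdot4^{-j}$
and $c\in h\Z^2$. Call them the cells of level $j$. Give the cells of levels
$1,\ldots,m$ independent uniform signs, and give all other cells the sign $+$.
Let $\gamma(x)=(x,\gamma_1(x),\gamma_2(x),\ldots)\in P(a)$, where
$\gamma_j=\pm a_j\Phi_j$ according to the sign of the cell of level $j$. As
before, $\|\gamma(x)-\gamma(x')\|_p\le2\|x-x'\|_2$.

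Let $[x]$ be the point of $G_m$ nearest to $x$ in the Euclidean metric, with ties
broken lexicographically, and put $g(x)=f(\gamma([x]))$. This random map has
finitely many values, and
\begin{equation}\label{eq:lip}
\forall\,x,x'\in\R^2,\qquad
\|g(x)-g(x')\|_1\lesssim M\big(\|x-x'\|_2+4^{-m}\big).
\end{equation}
Write $S=[-7,7]^2$, and for $h>0$ define
$$
V(h)\eqdef\frac1h\,\E\int_{A_5}\int_{\{x\in S:\ x+hv\in S\}}
\|g(x+hv)-g(x)\|_1\,dx\,dv.
$$
By~\eqref{eq:lip}, $V(h)\lesssim M$ when $h\ge4^{-m}$. If both $x+hv$ and $x-hv$
lie in $S$, then so does $x$. Integrating the three terms of $\Delta_g$
separately therefore gives
\begin{equation}\label{eq:telescope}
\E\int_{A_5}\int_{\{x:\ x\pm hv\in S\}}\Delta_g(x,hv)\,dx\,dv
\le2h\big(V(h)-V(2h)\big).
\end{equation}
In particular, $V(2h)\le V(h)$ for every $h>0$.

Fix $j\le m$, let $h=2\cdot4^{-j}$, and take a cell $c+hQ\subset[-1,1]^2$ of
level $j$. Reversing its sign turns $g$ into a map $g'$ with the same
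distribution. The corners of the cell lie in $G_m$, so $[x]$ is outside the cell
whenever $x$ is. Thus $g=g'$ outside the cell. If $x\in c+hQ/2$, then
$\|[x]-c\|_\infty\le h/4$: for $j<m$ the corners of $c+hQ/2$ lie in $G_m$, and
for $j=m$ we have $[x]=c$. For such $x$,
$$
\|g(x)-g'(x)\|_1\ge2a_j\Phi_j([x])\ge a_jh/2.
$$
By~\eqref{eq:lip}, which holds for $g'$ too, Lemma~\ref{lem:local} applies to
$x\mapsto g(c+hx)$ and $x\mapsto g'(c+hx)$ with $R\lesssim Mh$. Taking
expectations, we find that
$$
(a_jh)^2\lesssim\frac{Mh}{h^2}\,\E\int_{c+hQ}\int_{A_5}\Delta_g(x,hv)\,dv\,dx.
$$
There are at least $h^{-2}$ such cells. On each of them $x\pm hv\in S$ for all
$v\in A_5$, since $h\le1/2$. Summing over these cells and
using~\eqref{eq:telescope},
$$
a_j^2\lesssim M\big(V(h)-V(2h)\big)
\le M\big(V(2\cdot4^{-j})-V(2\cdot4^{-(j-1)})\big).
$$
Hence $\sum_{j=1}^ma_j^2\lesssim MV(2\cdot4^{-m})\lesssim M^2$.
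\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Consider a ball of radius $r$ in $P(a)$ centered at $(x,y)$, and use the notation
of the proof of Lemma~\ref{lem:doubling}. The indices $j$ with $b_j>r/8$ and
$|y_j|\le r$ form the set $J(x_1)\cup J(x_2)$, so there are at most six of them.
Cut $x+[-r,r]^2$ into $48^2$ squares of side $r/24$, each of $\ell_p$ diameter at
most $r/12$. Sort the points of the ball by square and by the signs of those six
coordinates. Since $\Phi_j$ is $1$-Lipschitz for the $\ell_p$ norm, the final
estimate in the proof of Lemma~\ref{lem:doubling} shows that each class has
diameter at most $r/2$. There are at most $48^2\cdot2^6<2^{18}$ classes, so every
subset of $P(a)$ is $2^{18}$-doubling.

For $1\le q\le2$ the distortion bound follows from Lemma~\ref{lem:L1}, because
$L_q$ embeds isometrically into $L_1$.

Finally, let $q>2$ and let $f:P_m(a)\to L_q$ have distortion $M$. Since
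$\phi_j(0)=4^{-j}$, we have $\Phi_j(t,0)=\phi_j(t)$. So $D(a)$ may be identified
with the part of $P(a)$ above $[0,1]\times\{0\}$. In the proof of
Lemma~\ref{lem:stretch}, allow only the sections with $\gamma_j\ge0$ for all
$j>m$. Then $\Lambda_0,\ldots,\Lambda_m$ involve only values of $f$ on $P_m(a)$.
Sign reversals at levels $j\le m$ preserve this class of sections,
so~\eqref{eq:step} holds for $1\le j\le m$. Summing it gives
$\|(a_1,\ldots,a_m)\|_q\le3M$.
\end{proof}

\end{document}
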